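\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\upper}{\mathfrak{H}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A converse to the modularity theorem for algebraic Witt vectors:\\ Hilbert irreducibility at special points in several variables}
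\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By Uramoto's modularity theorem, the algebraic Witt vectors over an imaginary quadratic field come from special values of modular functions. We prove a converse in any number of variables and over arbitrary base fields. If an algebraic function of $j(\tau_1),\dots,j(\tau_n)$ takes, at a Zariski dense set of CM points, values that are components of algebraic Witt vectors over number fields of bounded degree, then it is a modular function of finite level. More precisely, every single abelian special value off the discriminant locus is the value of a modular branch of the function along a special subvariety, whose complexity is bounded independently of the point. As consequences we obtain a Hilbert irreducibility theorem over maximal abelian extensions at the special points of $Y(1)^n$, which is the modular analogue of the cyclotomic theorem of Dvornicich and Zannier, and an Andr\'e--Oort theorem in which some coordinates are only assumed to be abelian.
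\end{abstract}

\section{Introduction}
\label{s1}
This paper takes as its starting point the \emph{modularity theorem} of Uramoto \cite{U20}. For a number field $K$, let $E_K$ be the $\Lambda$-ring of algebraic Witt vectors over $K$. When $K$ is imaginary quadratic, that theorem identifies $E_K$ with an algebra of vectors whose components are special values of modular functions of finite level.

One may ask whether modular functions are forced on us here. There are many other algebraic functions of $j$, such as the modular functions for noncongruence subgroups and the functions that branch inside the upper half plane $\upper$, and there are still more in several variables. Their special values might also give algebraic Witt vectors, perhaps over number fields of higher degree. Our main result, the \emph{converse modularity theorem} (\S\ref{s4}), shows that this does not happen:

\begin{thm}[converse modularity theorem]
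\label{converse}
Let $P\in\Qb[X_1,\dots,X_n,Y]$ be irreducible and of positive degree in $Y$. The following are equivalent:
\begin{enumerate}
\item $P(j(\tau_1),\dots,j(\tau_n),f)=0$ for some modular function $f$ of finite level on $\upper^n$;
\item there are an integer $m$ and a Zariski dense set of $n$-tuples $x$ of singular moduli such that, for each $x$, some root of $P(x,Y)$ is a component of an algebraic Witt vector over a number field $K$ of degree at most $m$, or equivalently, lies in $K^{ab}$. The field $K$ may depend on $x$.
\end{enumerate}
\end{thm}

We deduce this from a statement about one value at a time. For $P\in\Z[X_1,\dots,X_n,Y]$ monic in $Y$, we write $\dd\in\Z[X_1,\dots,X_n]$ for its discriminant in $Y$, and put
\[
\|P\|:=3+\deg P+\log\max|\text{coefficients of }P|.
\]
A \emph{special subdomain} $\cZ\subseteq\upper^n$ is obtained by fixing some coordinates at CM points and linking some of the others by isogenies. Its \emph{complexity} $\Delta(\cZ)$ is the largest absolute discriminant or isogeny degree involved (\S\ref{s2.2}).

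\begin{thm}[quantitative form]
\label{main}
For each $n$ there is a constant $c$ with the following property. Let $P\in\Z[X_1,\dots,X_n,Y]$ be monic in $Y$, let $z\in\upper^n$ be a CM point with $\dd(j(z))\neq0$, and let $K$ be any number field. Suppose that $y\in K^{ab}$ is a root of $P(j(z),Y)$. Then there are a special subdomain $\cZ\ni z$ and a holomorphic modular function $\varphi$ of finite level on $\cZ$ such that
\begin{equation}
P(j,\varphi)=0 \text{ on } \cZ,\qquad \varphi(z)=y,\qquad \log\Delta(\cZ)\le\bigl([K:\Q]+\log\|P\|\bigr)^{c}.
\end{equation}
\end{thm}

The bound does not involve $z$. So for given $P$ and $m$, all the special values off the discriminant locus that are abelian over a field of degree at most $m$ fall into finitely many families of classical complex multiplication.

\paragraph{Background}
The relation between $\Lambda$-rings and class field theory is due to Borger and de Smit \cite{BdS}. On this basis, Uramoto described $E_K$ by equivariant functions on the Deligne--Ribet monoid and proved the modularity theorem \cite{U20}; he later studied the vectors that Siegel modular functions give over CM fields \cite{U23}. In these works Shimura's reciprocity law leads from modular functions to abelian values. Our concern is the opposite direction.

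For the multiplicative group, the opposite direction is a theorem of Dvornicich and Zannier \cite{DZ} (see also \cite{Zan}): a cover of $\mathbb{G}_m^n$ with a Zariski dense set of cyclotomic points above torsion points is birationally an isogeny. Their proof rests on Loxton's theorem on sums of roots of unity. That tool is not available for singular moduli, whose heights are moreover unbounded. On the modular side, the Andr\'e--Oort conjecture for $Y(1)^n$ describes the algebraic relations among singular moduli. It was proved by Andr\'e for $n=2$ \cite{And}, by Edixhoven under the generalized Riemann hypothesis \cite{Edi}, and by Pila in general \cite{Pila}. Theorem \ref{converse} has the same shape, but the last coordinate is only required to be abelian. Over finite fields, a related characterization of congruence covers by the splitting of supersingular points is due to Ihara \cite{Iha}.

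Besides classical complex multiplication, the proof uses three results from the literature, each stated where it is needed: Edixhoven's Hecke criterion for special subvarieties \cite{Edi}, the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}, and the recent zero-free half plane for Dirichlet $L$-functions \cite{OAI}. The last is unnecessary when the CM fields are fixed, as in \cite{U20} (Remark \ref{fixed fields}). We also borrow several ideas. Auxiliary polynomials combined with a Frobenius congruence go back to Dobrowolski \cite{Dob}. The fact that in an abelian extension one such congruence holds at all primes above a given prime was exploited by Amoroso and Dvornicich \cite{AD}. The passage from one noncongruence function $f(\tau)$ to many independent ones through $f(p\tau)$ appears in \cite{CDT}.

\paragraph{Contribution}
At a CM point, the Frobenius element $\sigma$ of a split prime lifts to an automorphism $\theta$ of the ring of formal functions. In \S\ref{s3} we compare the effect of $\theta$ on an algebraic function $\varphi$ with that of $\sigma$ on its value $y$. On the side of functions (\S\ref{s3.1}), if $\varphi$ is not modular, then the $2^k$ squarefree monomials in $\varphi,\theta\varphi,\dots,\theta^{k-1}\varphi$ are linearly independent over the modular field. On the side of numbers (\S\ref{s3.2}), if $y$ is abelian, then the congruence $\sigma y\equiv y^{N\idp}$ underlying Witt vectors forces a linear relation of low degree among the same monomials in $y,\sigma y,\dots,\sigma^{k-1}y$.

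In \S\ref{s4.1} we conclude that either $\varphi$ is modular, or the CM point lies on a smaller special subdomain of controlled complexity. In several variables this alone gives no finiteness, because the control depends on the discriminant of the point. We remove this dependence in \S\ref{s4.2} by moving the point along a modular branch to a CM point of comparable complexity that is generic there. Theorem \ref{converse} and its applications are deduced in \S\ref{s4.3}.

\section{Preliminaries}
\label{s2}
This section fixes notation and prepares the facts on CM points that we need. Throughout, $n\ge1$ is fixed. The letter $c$ denotes a positive constant, not always the same; both $c$ and the constants implied by $O(\cdot)$ depend only on $n$. We regard $\Qb$ as a subfield of $\C$, and write $h$ for the absolute logarithmic Weil height and $\Af$ for the finite adeles of $\Q$.

\subsection{Modular functions and Witt vectors}
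\label{s2.1}
We first justify the equivalence asserted in condition (2) of Theorem \ref{converse}:

\begin{lem}
The components of the algebraic Witt vectors over $K$ are exactly the elements of $K^{ab}$.
\end{lem}
\begin{proof}
By \cite[Corollary 3.1.6]{U20}, $E_K$ consists of the locally constant Galois-equivariant functions from the Deligne--Ribet monoid $DR_K$ to $K^{ab}$. So all components lie in $K^{ab}$. Conversely, let $y$ lie in the strict ray class field of conductor $\mathfrak f$. The function on $DR_{\mathfrak f}$ that sends a unit $\sigma$ to $\sigma y$ and all other elements to $0$ is equivariant, and its component at the unit ideal is $y$.
\end{proof}

Let $\F$ be the field of modular functions of finite level that are rational over $\Q^{ab}$ \cite[\S6.2]{Shi}, and let $\A\subseteq\F$ be the ring of those holomorphic on $\upper$. For a field $\Q^{ab}\subseteq\Omega\subseteq\Qb$ and $r\ge0$, we put
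\begin{equation}
\A_r(\Omega):=\Omega\otimes_{\Q^{ab}}\A\otimes_{\Q^{ab}}\cdots\otimes_{\Q^{ab}}\A\qquad(r\text{ copies of }\A).
\end{equation}
This is a ring of functions of $(\tau_1,\dots,\tau_r)\in\upper^r$, namely the union of the coordinate rings of the smooth varieties $Y(N)^r$ over $\Omega$. In particular it is an integrally closed domain. We write $\A_r:=\A_r(\Qb)$, and denote its fraction field by $\F_r$. The elements of $\F_r$ are the \emph{modular functions of finite level} on $\upper^r$. The field $\F_r$ is a normal algebraic extension of $\Q(j(\tau_1),\dots,j(\tau_r))$.

The group $GL_2(\Af)$ acts on $\F$ and on $\A$ from the right, with open stabilizers \cite[\S6.6]{Shi}. Here $GL_2^+(\Q)$ acts by composition, $GL_2(\widehat\Z)$ fixes $j$, and $SL_2(\Af)$ fixes $\Q^{ab}$. Thus $SL_2(\Af)^r$ acts $\Qb$-linearly on $\F_r$.

Given $g\in GL_2(\Af)$, scale it by a positive rational number to a primitive matrix $g_0\in M_2(\widehat\Z)$, and put $N(g):=[\widehat\Z^2:\widehat\Z^2g_0]$. Then
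\begin{equation}
\label{degree}
N(gg')\le N(g)N(g'),\qquad N(g^{-1})=N(g),\qquad \Phi_{N(g)}(j,j^g)=0.
\end{equation}
Here $\Phi_N$ is the modular polynomial. Up to sign it is monic in each variable, of degree $\psi(N)\le N^2$; and $\psi(N)\le 2N$ if $N$ is a prime power.

For a CM point $z\in\upper$, let $D(z)$ be the discriminant of its order. For $g\in GL_2^+(\Q)$ we have
\begin{equation}
\label{disc}
D(gz)\mid N(g)^2D(z).
\end{equation}
We call a prime $p$ \emph{split for $z$} if $(D(z)/p)=1$. A point of $\upper^n$ is a CM point if all its coordinates are, and a prime is split for it if it is split for each coordinate.

\begin{lem}[reciprocity at a split prime]
\label{reciprocity}
Let $z\in\upper$ be a CM point, $K$ a number field containing $z$, and $\idp$ a prime of $K$ of norm $q$ above a prime $p$ split for $z$. Let $\varpi$ be an idele of $K$ that is a uniformizer at $\idp$ and $1$ elsewhere, and let $\sigma\in Gal(\Qb/K)$ lift its Artin symbol. Then there is $a_z\in GL_2(\Q_p)$, with eigenvalues in $\Q_p$ of distinct valuations, such that $N(a_z)=q$ and
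\begin{equation}
\sigma(f(z))=f^{a_z}(z)\qquad(f\in\A).
\end{equation}
In particular $\Phi_q(j(z),\sigma j(z))=0$.
\end{lem}
\begin{proof}
Let $\rho_z:\Q(z)\to M_2(\Q)$ be the normalized embedding at $z$, and put $s:=N_{K/\Q(z)}\varpi$. By Shimura's reciprocity law \cite[Theorem 6.31]{Shi}, $f(z)\in\Q(z)^{ab}$, and the formula holds with $a_z=\rho_z(s)^{-1}$. As $p$ is split for $z$, the matrix $\rho_z(s)$ is integral, with one eigenvalue in $\Z_p^\times$ and the other in $q\Z_p^\times$. This gives the other claims.
\end{proof}

\subsection{Special subdomains}
\label{s2.2}
\begin{defn}[special subdomain]
A \emph{special subdomain} of dimension $r$ is the image $\cZ$ of a map $\iota:\upper^r\to\upper^n$ of the following kind. Each coordinate of $\iota(\tau_1,\dots,\tau_r)$ is either a constant CM point or of the form $g_l\tau_{b(l)}$ with $g_l\in GL_2^+(\Q)$, and each $\tau_b$ itself occurs as a coordinate.

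The \emph{complexity} $\Delta(\cZ)$ is the maximum of $|D|$ over the constant coordinates and of $N(g_lg_{l'}^{-1})$ over the pairs with $b(l)=b(l')$. A function $\varphi$ on $\cZ$ is \emph{modular over $\Omega$} if $\varphi\circ\iota\in\A_r(\Omega)$.
\end{defn}

These notions do not depend on $\iota$. We have $\Delta(\upper^n)=1$ and $N(g_l)\le\Delta(\cZ)$. A CM point $z$ is a special subdomain, with $\Delta(z)=\max_l|D(z_l)|$. The sets $j(\cZ)\subseteq\C^n$ are the \emph{special subvarieties}, and only finitely many of them come from subdomains of bounded complexity.

\subsection{Small split primes and a zero estimate}
\label{s2.3}
\begin{thm}[Theorem 1.1 \cite{OAI}]
\label{qrh}
No Dirichlet $L$-function has a zero in the half plane $\mathrm{Re}\,s>7/8$.
\end{thm}

We use this only through the following standard consequences:

\begin{lem}
\label{analytic}
Let $z\in\upper^n$ be a CM point.
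\begin{enumerate}
\item If $X\ge(2+\log\Delta(z))^c$, then at least $X^{1/2}$ primes in $(X,2X]$ are split for $z$.
\item The class number $[\Q(j(z_l)):\Q]$ is at least $|D(z_l)|^{1/2}/(c\log|D(z_l)|)$.
\item $h(j(z_l))\le(2+\log\Delta(z))^c$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $M:=\prod_l|D(z_l)|$ and $\chi_l:=(D(z_l)/\cdot)$. By Theorem \ref{qrh} and the explicit formula, for each character $\chi$ modulo $M$ we have $\sum_{X<p\le2X}\chi(p)\log p=\delta_\chi X+O(X^{7/8}\log^2MX)$, where $\delta_\chi$ is $1$ for the principal character and $0$ otherwise. Expanding $\prod_l(1+\chi_l(p))$ gives (1).

As there is no exceptional zero, $1/L(1,\chi_l)=O(\log|D(z_l)|)$ by \cite[Theorem 11.4]{MV}. The class number formula then gives (2). Finally, the class polynomial of discriminant $D$ has logarithmic height $O(|D|^{1/2}\log^2|D|)$ by \cite[Theorem 1.2]{Enge}. Dividing by the class number gives (3).
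\end{proof}

\begin{rem}
\label{fixed fields}
If the fields $\Q(z_l)$ range over a fixed finite set, the lemma follows from the prime number theorem in arithmetic progressions and the class number formula for orders, with constants depending on that set. In that case Theorem \ref{qrh} is not needed for any result below.
\end{rem}

The degree of a closed subset of $\C^n$ will mean the sum of the degrees of its irreducible components. For a prime $\ell$, let $T_\ell$ be the Hecke correspondence on $\C^n$ given by $\Phi_\ell$ in every coordinate.

\begin{thm}[Theorem 4.1 \cite{Edi}]
\label{edixhoven}
Let $V\subseteq\C^n$ be a closed subvariety whose irreducible components have the same dimension and each contain a special point. If $V\subseteq T_\ell V$ for a prime $\ell>c\deg V$, then every irreducible component of $V$ is special.
\end{thm}

The next lemma is Edixhoven's intersection argument, with the degrees recorded.

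\begin{lem}[zero estimate]
\label{zero}
Let $z\in\upper^n$ be a CM point, and let $B\in\Q[X_1,\dots,X_n]$ be nonzero with $B(j(z))=0$. If $\delta\ge\max\{\deg B,\,2+\log\Delta(z)\}$, then $B\circ j$ vanishes on a special subdomain $\cZ\ni z$ with $\Delta(\cZ)\le\delta^c$.
\end{lem}
\begin{proof}
Put $x:=j(z)$, and let $V$ be a $\Q$-irreducible component of $\{B=0\}$ through $x$. Put $\delta_1:=\max\{\delta,\deg V\}$. By Lemma \ref{analytic} we can choose a prime $\ell\le\delta_1^{O(1)}$ that is split for $z$ and large enough for Theorem \ref{edixhoven}. Lemma \ref{reciprocity} with $K=\Q(z_1,\dots,z_n)$ shows that some conjugate of $x$ lies in $T_\ell x$. Hence $x\in V\cap T_\ell V$.

The variety $T_\ell V$ is defined over $\Q$, and has degree at most $(2\ell)^n\deg V$ by B\'ezout's inequality. If $V\not\subseteq T_\ell V$, we replace $V$ by a $\Q$-irreducible component of $V\cap T_\ell V$ through $x$. This has smaller dimension and degree at most $\delta_1^{O(1)}$, and we repeat. After at most $n$ steps we have $V\subseteq T_\ell V$ and $\deg V\le\delta^{O(1)}$.

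Every geometric component of $V$ contains a conjugate of $x$, so is special by Theorem \ref{edixhoven}. Write a component through $x$ as $j(\cZ)$. Translating by $SL_2(\Z)^n$, we may assume $z\in\cZ$. If the $l$-th coordinate is constant on $\cZ$, then $V$ has at least $[\Q(x_l):\Q]$ components, so $|D(z_l)|\le\delta^{O(1)}$ by Lemma \ref{analytic}. If two coordinates are linked by $g$, then $j(\cZ)$ projects onto the curve $\Phi_{N(g)}=0$, so $N(g)\le\deg V$.
\end{proof}

\section{Frobenius translates}
\label{s3}
This section proves the two statements that are played against each other in \S\ref{s4}. The first concerns Frobenius translates of functions (\S\ref{s3.1}), and the second concerns Frobenius conjugates of numbers (\S\ref{s3.2}).

\subsection{Rigidity of the modular field}
\label{s3.1}
We show that a Frobenius automorphism of $\F_r$ extends to no proper finite extension. We use the following theorem in its form for number fields, also established in \cite{CDT}:

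\begin{thm}[unbounded denominators; Theorem 1.0.1 \cite{CDT}]
\label{ubd}
Let $u$ be a modular form for a finite-index subgroup of $SL_2(\Z)$, holomorphic on $\upper$ and meromorphic at the cusps. If its Fourier coefficients at $\infty$ lie in the ring of integers of a number field, then $u$ is modular for a congruence subgroup.
\end{thm}

\begin{lem}
\label{one variable}
Let $M$ be a finite extension of $\F_1$ consisting of meromorphic functions on $\upper$, each invariant under a finite-index subgroup of $SL_2(\Z)$. Suppose that for some integer $w\ge2$ the substitution $\tau\mapsto\tau/w$ maps $M$ into itself. Then $M=\F_1$.
\end{lem}
\begin{proof}
Write $M=\F_1(u)$ with $u$ integral over $\Z[j]$. Then $u$ is holomorphic on $\upper$ and meromorphic at the cusps. Express $u(\tau/w)$ as a polynomial in $u$ over $\F_1$, and replace $\tau$ by $w\tau$. In terms of expansions in $t=e^{2\pi i\tau/W}$, for a suitable integer $W$, we obtain
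\begin{equation}
\label{mahler}
u(t)=\sum_i b_i(t)\,u(t^w)^i,\qquad b_i\in\F_1.
\end{equation}
All these series are algebraic over $\Q((t))$, so their coefficients lie in one number field $L$. Since $\F$ is generated by $j$ and the Fricke functions, each $b_i$ is a quotient of two series with bounded denominators.

Fix a finite place $v$ of $L$. For $0<\eta<1$ in $|\C_v^\times|$, let $\mathcal T_\eta$ be the ring of power series over $\C_v$ converging on $|t|\le\eta$. It is a principal ideal domain, and its fraction field contains the $b_i$. A Laurent series that is algebraic over the convergent ones is itself convergent, so $u\in\mathrm{Frac}\,\mathcal T_\eta$ for some $\eta$. By \eqref{mahler} we may replace $\eta$ by $\eta^{1/w}$. Hence we may take $\eta$ arbitrarily close to $1$.

For some $e\geq 0$ the series $t^eu$ is integral over $\Z[[t]]$. It therefore lies in $\mathcal T_\eta$ and has Gauss norm at most $1$ there. Letting $\eta\to1$, we see that its coefficients are $v$-integral. As $v$ was arbitrary, Theorem \ref{ubd} shows that $u$ is modular for a congruence subgroup. Its coefficients being algebraic, $u\in\F_1$.
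\end{proof}

\begin{defn}[Frobenius automorphism]
Let $r\geq 1$ and $\sigma\in Gal(\Qb/\Q)$, and let $p$ be a prime. Let $a=(a_1,\dots,a_r)\in GL_2(\Q_p)^r$, where each $a_b$ acts on $\Q^{ab}$ as $\sigma$ and has eigenvalues in $\Q_p$ of distinct valuations. The associated \emph{Frobenius automorphism} $\theta$ of $\A_r$ and of $\F_r$ acts on $\Qb$ by $\sigma$, and sends $f(\tau_b)$ to $f^{a_b}(\tau_b)$ for $f\in\A$.
\end{defn}

\begin{prop}[rigidity]
\label{rigidity}
Let $M/\F_r$ be a finite extension. If a Frobenius automorphism $\theta$ extends to an automorphism of $M$, then $M=\F_r$.
\end{prop}
\begin{proof}
Write $M=\F_r[Y]/(\Pi)$ with $\Pi\in\A_r[Y]$ monic and irreducible of degree $d$. Let $\mathcal G$ be the group of those $g\in SL_2(\Af)^r$ whose action extends to an automorphism of $M$. It contains the stabilizer of $\Pi$, so it is open. Since $\theta$ extends to $M$, it is normalized by $a$.

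In the $b$-th factor $SL_2(\Q_p)$, consider the two unipotent subgroups that fix an eigenvector of $a_b$. The group $\mathcal G$ contains an open part of each. Conjugating by powers of $a$, we see that it contains both entirely, and hence contains that factor. Thus $\mathcal G\supseteq\Gamma^r$, where
\[
\Gamma:=\{\gamma\in SL_2(\Z[1/p])\mid\gamma\equiv1\bmod N\}
\]
for some $N$ prime to $p$. In other words, for $\gamma\in\Gamma^r$ the polynomials $\Pi$ and $\Pi\circ\gamma$ define isomorphic extensions of $\F_r$.

First we show that $M$ is unramified over $\upper^r$. Let $\Sigma$ be the set of $\tau\in\upper^r$ such that $\Pi$ does not split into linear factors over the field of meromorphic germs at $\tau$. This set is stable under $\Gamma^r$ and lies in the zero set of the discriminant of $\Pi$. But $\Gamma$ is dense in $SL_2(\mathbb R)$, as it contains dense subgroups of the upper and lower unipotent groups. So $\Sigma$ is empty.

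Since $\upper^r$ is simply connected, $\Pi$ has $d$ holomorphic roots $\varphi_1,\dots,\varphi_d$ on $\upper^r$. A congruence subgroup permutes them, so they are invariant under $(\Gamma')^r$ for some $\Gamma'$ of finite index in $SL_2(\Z)$. The splitting field $\F_r(\varphi_1,\dots,\varphi_d)$ is stable under $\Gamma^r$.

Next we restrict to one variable. The group $\Gamma$ contains $\mathrm{diag}(p^{-e},p^{e})$ for some $e\ge1$; put $w:=p^{2e}$. There is thus a nonzero $f\in\A_r$ such that
\[
f\cdot\varphi_l(\tau_1/w,\tau_2,\dots,\tau_r)\in\A_r[\varphi_1,\dots,\varphi_d]\qquad(1\le l\le d).
\]
Let $\tau'\in\upper^{r-1}$ be a CM point such that $f(\cdot,\tau')$ is not identically zero. The functions $\varphi_l(\cdot,\tau')$ generate a finite extension of $\F_1$ to which Lemma \ref{one variable} applies. So they lie in $\F_1$, and are therefore invariant under the smallest congruence subgroup $\Gamma''$ containing $\Gamma'$. Such points $\tau'$ are dense. Hence the $\varphi_l$ are $\Gamma''$-invariant in the first variable, and likewise in the others.

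Consequently, for some $N'$ the cover of $Y(N')^r$ defined by $\Pi$ has a holomorphic section. This cover is irreducible, hence connected away from its discriminant. Therefore $d=1$.
\end{proof}

\subsection{Relations among Frobenius conjugates}
\label{s3.2}
In this subsection $P\in\Z[X,Y]$, with $X=(X_1,\dots,X_n)$, is monic of degree $d$ in $Y$, has total degree $\kappa$, and has discriminant $\dd\neq0$. We take $k$ copies $(X^{(i)},Y_i)$ of the variables, $0\le i<k$. For $e\in\{0,1\}^k$ we write $Y^e:=\prod_iY_i^{e_i}$.

The first lemma is a polynomial form of Hensel's lemma. If each $Y_{i+1}$ is close to $Y_i^q$, then to high precision all $2^k$ monomials $Y^e$ can be expressed through only $d$ monomials, at a cost in degree that is linear in $k$.

\begin{lem}
\label{elimination}
Let $q,T\ge1$ be integers, and let $I$ be the ideal generated by the $P(X^{(i)},Y_i)$ and the $(Y_{i+1}-Y_i^q)^T$. There are $B_{e,l}\in\Z[X^{(0)},\dots,X^{(k-1)}]$ of degree at most $4kqT\kappa^3$ such that
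\begin{equation}
Y^e\prod_{i=1}^{k-1}\dd(X^{(i)})^{2T}\equiv\sum_{l=0}^{d-1}B_{e,l}\,Y_0^l\pmod I.
\end{equation}
\end{lem}
\begin{proof}
Give weight $1$ to the variables $X$, and weight $\kappa$ to $Y$ and to a new variable $U$. Reduction modulo $P$ does not increase weights. Let $S:=\Z[X,Y]/(P)$, a free $\Z[X]$-module of rank $d$. If an element of $S$ has weight at most $w$, then the $i$-th coefficient of its characteristic polynomial has degree at most $iw$.

Apply the Cayley--Hamilton theorem to $\partial P/\partial Y$, whose norm is $\pm\dd$. We get $C\in S$ of weight at most $\kappa(d-1)^2$ with $C\cdot\partial P/\partial Y=\dd$. In $S[U]$ put
\[
\epsilon:=C\cdot\frac{P(X,U)-P(X,Y)}{U-Y},\qquad
\beta:=\sum_{i=T}^{2T}\binom{2T}{i}\epsilon^i(\dd-\epsilon)^{2T-i}.
\]
Then $\beta\equiv0\bmod\epsilon^T$ and $\beta\equiv\dd^{2T}\bmod(\dd-\epsilon)^T$. For $l<d$ let $\Psi_l(X,U)\in\Z[X,U]$ be the trace of $Y^l\beta$. Since $\epsilon$ and $\dd$ have weight at most $\kappa^3$, the weight of $\Psi_l$ is at most $3T\kappa^3$.

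Let $y$ and $y'$ be roots of $P$ in an algebraic closure of $\Q(X)$. The value of $\epsilon$ at $(U,Y)=(y,y')$ is $\dd$ if $y'=y$, and $0$ otherwise. Writing the trace as a sum over $y'$, we see that $(U-y)^T$ divides $\Psi_l-\dd^{2T}y^l$. This holds for every root $y$ of the separable polynomial $P$. So division by the monic polynomial $(U-Y)^T$ gives
\begin{equation}
\label{hensel}
\dd^{2T}Y^l\equiv\Psi_l(X,U)\pmod{(U-Y)^T}\quad\text{in }S[U].
\end{equation}

Now start from $Y^e$, of weight at most $k\kappa$, and eliminate $Y_{k-1},\dots,Y_1$ in turn. To eliminate $Y_i$, reduce modulo $P(X^{(i)},Y_i)$, multiply by $\dd(X^{(i)})^{2T}$, and use \eqref{hensel} with $U=Y_{i-1}^q$. Each step adds at most $3qT\kappa^3$ to the weight. A last reduction modulo $P(X^{(0)},Y_0)$ gives the claim.
\end{proof}

\begin{prop}[auxiliary relation]
\label{relation}
Let $H\ge c$ be an integer, and put $k:=\lceil40n\log_2H\rceil$. Let $L/K$ be a finite abelian extension of number fields. Let $\idp$ be a prime of $K$ unramified in $L$, with norm $q$ and Frobenius element $\sigma$. Let $x\in O_L^n$ and $y\in O_L$ satisfy $P(x,y)=0$, and assume:
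\begin{enumerate}
\item the numbers $[K:\Q]$, $q$, $\kappa$, $h(x_l)$ and $h(y)$ are at most $H$;
\item $\Phi_q(x_l,\sigma x_l)=0$ for $1\le l\le n$;
\item $\dd(x)$ is prime to at least half of the primes of $L$ above $\idp$.
\end{enumerate}
Then there are $A_e\in\Z[X^{(0)},\dots,X^{(k-1)}]$, for $e\in\{0,1\}^k$, of degree at most $\exp(c\log^2H)$, such that the numbers $\alpha_e:=A_e(x,\sigma x,\dots,\sigma^{k-1}x)$ are not all zero and
\begin{equation}
\sum_e\alpha_e\prod_{i=0}^{k-1}(\sigma^iy)^{e_i}=0.
\end{equation}
\end{prop}
\begin{proof}
Put $m:=[K:\Q]$, $\mu:=H^{10}$ and $\mathbf x:=(x,\sigma x,\dots,\sigma^{k-1}x)$. Then $\mu^n\le2^{k/4}$, and $k\le H$ since $H\ge c$. For an integer $\nu\ge1$, let $\cL(\nu)\subseteq O_L$ be the $\Z$-span of the monomials of degree at most $\nu$ in the $nk$ entries of $\mathbf x$. Let $r(\nu)\geq 1$ be its rank.

First we find a scale at which $r$ grows slowly. Fix $l$, and give $u_i:=\sigma^ix_l$ the weight $(2q)^i$. The equation $\Phi_q(u_i,u_{i+1})=0$ lowers the exponent of $u_{i+1}$ below $2q$ without increasing weights. So the monomials of degree at most $\nu$ in the $u_i$ are combinations of those with exponent less than $2q$ in $u_1,\dots,u_{k-1}$ and at most $(2q)^{k-1}\nu$ in $u_0$. Hence
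\[
r(\nu)\le\bigl((2q)^{2k}\nu\bigr)^n.
\]
Suppose that $r(\mu^{i+1})>2^{k/2}r(\mu^i)$ for all $i<i_0$. Then $2^{ki_0/2}\le(2q)^{2kn}2^{ki_0/4}$, so $i_0\le8n\log_2(2q)$. Thus there is a power $\nu$ of $\mu$ with
\begin{equation}
\label{scale}
\nu\le\exp(c\log^2H),\qquad r(\mu\nu)\le2^{k/2}r(\nu).
\end{equation}

Next we construct the $A_e$. Put $T:=H^4\nu$, and take the $B_{e,l}$ of Lemma \ref{elimination}. They have degree at most $4H^9\nu\le(\mu-1)\nu$. Choose $r(\nu)$ monomials of degree at most $\nu$ whose values at $\mathbf x$ are linearly independent over $\Q$. Let each $A_e$ run over their combinations with integer coefficients in $[0,q^{T/(4m)}]$. This gives more than $q^{T2^kr(\nu)/(4m)}$ families $(A_e)$. To each family we attach
\[
\Bigl(\sum_eA_e(\mathbf x)B_{e,l}(\mathbf x)\Bigr)_{0\le l<d}\in\bigl(\cL(\mu\nu)/q^T\cL(\mu\nu)\bigr)^d.
\]
By \eqref{scale} the target has at most $q^{Td2^{k/2}r(\nu)}$ elements, and $2^{k/2}\ge4md$. So two families have the same image. Let $(A_e)$ now denote their difference. Its coefficients are at most $q^{T/(4m)}$ in absolute value, the $\alpha_e$ are not all zero, and $\sum_e\alpha_eB_{e,l}(\mathbf x)\in q^TO_L$ for every $l$.

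Finally, suppose that $\alpha:=\sum_e\alpha_e\prod_i(\sigma^iy)^{e_i}$ is nonzero. Since $L/K$ is abelian and unramified at $\idp$, we have $\sigma u\equiv u^q\bmod\idp O_L$ for all $u\in O_L$. Evaluate Lemma \ref{elimination} at $(X^{(i)},Y_i)=(\sigma^ix,\sigma^iy)$. This gives
\[
\alpha\prod_{i=1}^{k-1}\bigl(\sigma^i\dd(x)\bigr)^{2T}\in\idp^TO_L.
\]
As $\sigma$ fixes every prime above $\idp$, assumption (3) shows that $\mathfrak P^T$ divides $\alpha$ for at least half of the primes $\mathfrak P\mid\idp$. Therefore
\[
h(\alpha)\ge\frac{\log|N_{L/\Q}\alpha|}{[L:\Q]}\ge\frac{T\log q}{2m}.
\]
On the other hand, the definition of $\alpha$ and the trivial bound $r(\nu)\le(\nu+1)^{nk}$ give
\[
h(\alpha)\le\frac{T\log q}{4m}+\log\bigl(2^kr(\nu)\bigr)+nk\nu H+kH\le\frac{T\log q}{4m}+4nH^2\nu.
\]
Together these imply $H^3\nu\log2\le16nH^2\nu$, which is false for $H\ge24n$. Hence $\alpha=0$.
\end{proof}

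\section{The converse modularity theorem}
\label{s4}
We now combine the two halves of \S\ref{s3}. We first treat a CM point that is sufficiently generic in a given special subdomain (\S\ref{s4.1}). We then prove Theorem \ref{main} (\S\ref{s4.2}), and deduce Theorem \ref{converse} and its applications (\S\ref{s4.3}).

In \S\ref{s4.1} and \S\ref{s4.2}, $P$ is as in Theorem \ref{main}. A \emph{modular root over $\Omega$} on a special subdomain is a function $\varphi$ on it that is modular over $\Omega$ and satisfies $P(j,\varphi)=0$.

\subsection{Abelian values at generic points}
\label{s4.1}
\begin{prop}
\label{dichotomy}
There is $\lambda_0$, depending only on $n$, with the following property. Let $z\in\upper^n$ be a CM point with $\dd(j(z))\ne0$, let $K$ be a number field containing its coordinates, and let $y\in K^{ab}$ be a root of $P(j(z),Y)$. Let $\cZ\ni z$ be a special subdomain. Suppose that $\lambda\ge\lambda_0$ and $R$ satisfy
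\begin{equation}
[K:\Q]\le\lambda,\qquad\|P\|\le e^\lambda,\qquad\log\Delta(z)\le e^\lambda,\qquad\Delta(\cZ)\le R,\qquad\log R\ge\lambda^4.
\end{equation}
Then at least one of the following holds:
\begin{enumerate}
\item there is a modular root $\varphi$ over $K^{ab}$ on $\cZ$ with $\varphi(z)=y$;
\item $z$ lies in a special subdomain $\cZ'$ with $\dim\cZ'<\dim\cZ$ and $\log\Delta(\cZ')\le\lambda^3\log R$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\cZ$ is a point, then (1) holds. So let $\iota:\upper^r\to\cZ$ be a parametrization with $r\ge1$, and write $z=\iota(\tau^0)$. Put $x:=j(z)$ and $J:=j\circ\iota\in\A_r(K^{ab})^n$. The field $L:=K(x,y)$ is abelian over $K$, and $x_1,\dots,x_n,y$ are algebraic integers.

\medskip\noindent\emph{Choice of the prime.}
By Lemma \ref{analytic}, $h(x_l)\le e^{O(\lambda)}$. Hence the roots of $P(x,Y)$ and the number $\dd(x)$ also have height at most $e^{O(\lambda)}$.

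For each prime $p$ split for $z$, choose a prime $\idp\mid p$ of $K$. It is unramified in $K(x)$. Call $p$ bad if more than half of the primes of $K(x)$ above $\idp$ divide $\dd(x)$. Taking the norm of $\dd(x)$, we find
\[
\sum_{p\text{ bad}}\log p\le2[K:\Q]\,h(\dd(x))\le e^{O(\lambda)}.
\]
So Lemma \ref{analytic} provides a split prime $p\le e^{O(\lambda)}$ that is not bad. Then $\dd(x)$ is prime to at least half of the primes of $L$ above $\idp$. At these primes $L/K(x)$ is unramified. Since $L/K$ is Galois, $\idp$ is unramified in $L$. Its norm satisfies $q\le p^\lambda\le e^{O(\lambda^2)}$.

Choose $\varpi$ and $\sigma$ as in Lemma \ref{reciprocity}, so that $\sigma$ restricts to the Frobenius element of $\idp$ on $L$. Proposition \ref{relation} now applies with $H=e^{O(\lambda^2)}$. It gives $k=O(\lambda^2)$ and polynomials $A_e$ of degree at most $e^{O(\lambda^4)}\le R^{O(1)}$.

\medskip\noindent\emph{Lifting $\sigma$ to functions.}
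Each $\tau_b^0$ is a coordinate of $z$. So $\sigma$ and the matrices $a_b:=a_{\tau_b^0}$ of Lemma \ref{reciprocity} define a Frobenius automorphism $\theta$, and
\begin{equation}
(\theta f)(\tau^0)=\sigma(f(\tau^0))\qquad(f\in\A_r).
\end{equation}
Let $\Oh$ be the completion of $\A_r$ at the ideal of functions vanishing at $\tau^0$. The maps between the varieties $Y(N)^r$ with $N\ge3$ are \'etale. Hence $\Oh$ is a ring of formal power series over $\Qb$, and it contains $\A_r$. The automorphism $\theta$ extends to $\Oh$ and induces $\sigma$ on the residue field.

By Hensel's lemma, $P(J,Y)$ has a unique root $\varphi\in\Oh$ with residue $y$. Put $\varphi_i:=\theta^i\varphi$. This is a root of $P(\theta^iJ,Y)$ with residue $\sigma^iy$.

\medskip\noindent\emph{The case $\varphi\in\F_r$.}
Being integral, $\varphi$ lies in $\A_r=\Qb\otimes_{K^{ab}}\A_r(K^{ab})$. Let $Gal(\Qb/K^{ab})$ act on the first factor. This action fixes $J$. It commutes with evaluation at $\tau^0$, because the elements of $\A_r(K^{ab})$ take values in $K^{ab}$ there. So it sends $\varphi$ to a root of $P(J,Y)$ with residue $y$, that is, to $\varphi$. Hence $\varphi\in\A_r(K^{ab})$, and (1) holds.

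\medskip\noindent\emph{The case $\varphi\notin\F_r$.}
Put $M_i:=\F_r(\varphi_0,\dots,\varphi_{i-1})$. Suppose that $\varphi_i\in M_i$ for some $i\ge1$. Then $\theta$ maps $M_i$ into itself, and onto itself by comparison of degrees. This contradicts Proposition \ref{rigidity}. So $\varphi_i\notin M_i$ for all $i\geq 0$, and the $2^k$ products $\prod_i\varphi_i^{e_i}$ are linearly independent over $\F_r$. Consider
\begin{equation}
G:=\sum_eA_e(J,\theta J,\dots,\theta^{k-1}J)\prod_{i=0}^{k-1}\varphi_i^{e_i}\in\Oh.
\end{equation}
The coefficients have residues $\alpha_e$, which are not all zero, so $G\neq0$. But the residue of $G$ is zero by Proposition \ref{relation}.

The element $G$ is integral over the polynomial ring $\mathcal R:=\Q[j(\tau_1),\dots,j(\tau_r)]$. Let $B\in\mathcal R$ be the constant term of its minimal polynomial. Then $B$ is nonzero and lies in $G\Oh$, so $B$ vanishes at $\tau^0$.

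We bound the degree of $B$. Let $i<k$. An entry of $\theta^iJ$ is either a singular modulus of degree at most $R$ over $\Q$, or a function $j^{g_la_b^i}(\tau_b)$. By \eqref{degree}, the latter is a root of $\Phi_N(j(\tau_b),Y)$ with $N\le Rq^k\le R^{O(1)}$. The $nk$ entries and the $k$ elements $\varphi_i$ therefore generate an extension of $\mathrm{Frac}\,\mathcal R$ of degree at most $R^{O(k)}$.

Extend the valuation $-\deg$ from $\mathcal R$ to an algebraic closure of $\mathrm{Frac}\,\mathcal R$. If the coefficients of a monic polynomial have degree at most $\delta$, then so do its roots. Hence all conjugates of the entries of $\theta^iJ$, then of the $\varphi_i$, and then of $G$, have degree at most $R^{O(1)}$. Since $\pm B$ is the product of the conjugates of $G$, we get $\deg B\le R^{O(\lambda^2)}$.

Apply Lemma \ref{zero}, in $r$ variables, to $B$ and $\tau^0$. It gives a proper special subdomain $\mathcal Y\subset\upper^r$ through $\tau^0$ with $\Delta(\mathcal Y)\le R^{O(\lambda^2)}$. By \eqref{degree} and \eqref{disc}, the special subdomain $\cZ':=\iota(\mathcal Y)$ has complexity at most $R^2\Delta(\mathcal Y)$. So (2) holds if $\lambda_0$ is large enough.
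\end{proof}

\subsection{Proof of the quantitative form}
\label{s4.2}
In Proposition \ref{dichotomy} the parameter $\lambda$ grows with $\Delta(z)$, while the bound in Theorem \ref{main} must not depend on $z$. The next lemma lets us replace $z$ by a point whose size is governed by the subdomain alone.

\begin{lem}[small generic points]
\label{moving}
Let $\cZ$ be a special subdomain with $\Delta:=\Delta(\cZ)\ge2$. There is a CM point $z'=\iota(\tau')\in\cZ$, with $\tau'\in\Q(\sqrt{-1})^r$ and $\Delta(z')\le4^{n+1}\Delta^6$, such that every special subdomain $\cW\ni z'$ with $\Delta(\cW)\le\Delta$ contains $\cZ$.
\end{lem}
\begin{proof}
Choose distinct primes $\ell_1,\dots,\ell_r$ in $(\Delta^2,2^n\Delta^2]$, and put $\tau'_b:=\ell_b\sqrt{-1}$. Then $D(\tau_b')=-4\ell_b^2$, and \eqref{disc} gives the bound for $\Delta(z')$.

By \eqref{disc}, a prime larger than $N(g)$ divides the discriminant of a CM point if and only if it divides that of its translate by $g$. Hence $\ell_b$ divides $D(z'_l)$ exactly when the $l$-th coordinate of $\iota$ depends on $\tau_b$.

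The subdomain $\cW$ is cut out by equations of two kinds, and we check that each holds on $\cZ$. An equation of the first kind fixes the $l$-th coordinate at a CM point with $|D|\le\Delta$. Then no $\ell_b$ divides $D(z_l')$, so this coordinate is constant on $\cZ$ too.

An equation of the second kind reads $w_l=gw_{l'}$, with $N(g)\le\Delta$. Then either both coordinates are constant on $\cZ$, and there is nothing to prove, or both depend on the same $\tau_b$. In the latter case $\gamma:=g_l^{-1}gg_{l'}$ fixes $\tau_b'$, and $N(\gamma)\le\Delta^3$. A non-scalar integer matrix fixing $\ell_b\sqrt{-1}$ has determinant $u^2+\ell_b^2v^2$ with $u,v\in\Z$ and $v\ne0$, and this exceeds $\Delta^4$. So $\gamma$ is scalar, and the equation holds on $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Adjoin $\sqrt{-1}$ and the coordinates of $z$ to $K$. This multiplies the degree by at most $2^{n+1}$. Consider the pairs $(\cZ,\varphi)$ in which $\cZ\ni z$ is a special subdomain and $\varphi$ is a modular root over $K^{ab}$ on $\cZ$ with $\varphi(z)=y$. One such pair is $(\{z\},y)$. Take a pair with $\dim\cZ$ maximal, and put $\Delta:=\Delta(\cZ)$. We may assume $\Delta\ge2$. Enlarging $\lambda_0$ if necessary, put
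\[
\lambda:=\lambda_0+[K:\Q]+\log\|P\|+\log\log(4^{n+1}\Delta^6).
\]
We claim that
\begin{equation}
\label{claim}
\log\Delta\le\lambda^{3n+4}.
\end{equation}
This implies the theorem. Indeed, if the last summand of $\lambda$ is the largest one, then \eqref{claim} bounds $\Delta$ in terms of $n$. Otherwise $\lambda=O([K:\Q]+\log\|P\|)$.

Suppose that \eqref{claim} fails, and take $z'\in\cZ$ from Lemma \ref{moving}. Its coordinates lie in $K$, since each is a coordinate of $z$ or lies in $\Q(\sqrt{-1})$. The number $y':=\varphi(z')$ is a root of $P(j(z'),Y)$, and it lies in $K^{ab}$ because $\varphi$ is modular over $K^{ab}$.

Moreover $\dd(j(z'))\ne0$. Otherwise, by Lemma \ref{zero}, $\dd\circ j$ would vanish on a special subdomain through $z'$ of complexity at most $e^{O(\lambda)}\le\Delta$. That subdomain would contain $\cZ$, and hence $z$, contrary to assumption.

For $0\le s\le n$ define $R_s$ by $\log R_s=\lambda^{4+3(n-s)}$, so that $R_s<\Delta$. Let $s$ be the least integer such that $z'$ lies in a special subdomain $\cW$ of dimension $s$ with $\Delta(\cW)\le R_s$. The value $s=n$ always qualifies. Apply Proposition \ref{dichotomy} to $z'$, $y'$, $\cW$ and $R_s$. Its second alternative would contradict the minimality of $s$. So there is a modular root $\varphi'$ over $K^{ab}$ on $\cW$ with $\varphi'(z')=y'$.

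By Lemma \ref{moving} we have $\cW\supseteq\cZ$. Also $\cW\neq\cZ$, since $\Delta(\cW)<\Delta$. Hence $\dim\cW>\dim\cZ$. The functions $\varphi'|_\cZ$ and $\varphi$ are holomorphic roots of $P(j,Y)$ on $\cZ$, and they agree at $z'$, where the roots are simple. So they agree on all of $\cZ$, and in particular $\varphi'(z)=y$. The pair $(\cW,\varphi')$ contradicts the maximality of $\dim\cZ$. This completes the proof.
\end{proof}

\subsection{Consequences}
\label{s4.3}
From now on we identify $X_l$ with $j(\tau_l)\in\F_n$.

\begin{proof}[Proof of Theorem \ref{converse}]
Assume (1). Write $f=f_1/f_2$ with $f_1,f_2\in\A_n(F\Q^{ab})$ for a number field $F$. If $z\in\upper^n$ has coordinates in $\Q(\sqrt{-1})$ and $f_2(z)\ne0$, then $f(z)\in F(\sqrt{-1})^{ab}$. Such points are dense, so (2) holds.

Conversely, assume that $P$ has no root in $\F_n$, and let $f$ be a root in an algebraic closure. Choose a nonzero $b\in\Z[X]$ such that $bf$ is integral over $\Z[X]$. Let $P^*\in\Z[X,Y]$ be the minimal polynomial of $bf$ over $\Q(X)$. It has no root in $\F_n$, since $\F_n/\Q(X)$ is normal.

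For $x$ outside a proper subvariety, the discriminant of $P^*$ does not vanish at $x$, and $P(x,y)=0$ implies $P^*(x,b(x)y)=0$. Let $x=j(z)$ be such a special point, with $y\in K^{ab}$ and $[K:\Q]\le m$. Then $b(x)y$ is abelian over $K(z_1,\dots,z_n)$, a field of degree at most $2^nm$. By Theorem \ref{main}, $x$ lies in $j(\cZ)$ for some $\cZ$ of bounded complexity on which $P^*$ has a modular root. Here $\cZ\neq\upper^n$, and only finitely many subvarieties $j(\cZ)$ occur. So (2) fails.
\end{proof}

The first application is a Hilbert irreducibility theorem. Its hypothesis cannot be dropped, since a factorization over $\F_n$ specializes to one over $K^{ab}$ for suitable $K$ of bounded degree.

\begin{cor}[Hilbert irreducibility at special points]
\label{hilbert}
Let $F$ be a number field, let $P\in F[X_1,\dots,X_n,Y]$ be irreducible in $\F_n[Y]$, and let $m\ge1$. There is a finite union $Z$ of proper special subvarieties of $\C^n$ with the following property. For every special point $x\notin Z$ and every number field $K\supseteq F$ of degree at most $m$, the polynomial $P(x,Y)$ is irreducible over $K^{ab}$.
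\end{cor}
\begin{proof}
Let $f_1,\dots,f_d$ be the roots of $P$ in an algebraic closure of $\F_n$, and let $S$ run over the proper nonempty subsets of $\{1,\dots,d\}$. No polynomial $\prod_{l\in S}(Y-f_l)$ lies in $\F_n[Y]$. So we can choose an integer $a$ such that none of the elements $u_S:=\prod_{l\in S}(a-f_l)$ lies in $\F_n$. Put
\[
\widetilde P:=\prod_S(Y-u_S)\in F(X)[Y].
\]
Suppose that the leading coefficient of $P$ does not vanish at $x$, and that $P(x,Y)$ is reducible over $K^{ab}(x)$. Then $\widetilde P(x,Y)$ has a root in $K^{ab}(x)$, and this field is abelian over a field of degree at most $2^nm$. Theorem \ref{converse}, applied to the irreducible factors of $\widetilde P$, shows that such special points $x$ are not Zariski dense. By the Andr\'e--Oort theorem \cite{Pila}, they and the special zeros of the leading coefficient lie in finitely many proper special subvarieties.
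\end{proof}

Here irreducibility over $K^{ab}$ is understood over the compositum $K^{ab}(x)$, as in the proof. This compositum equals $K^{ab}$ as soon as $K$ contains the CM fields of $x$.

\begin{cor}[Andr\'e--Oort with abelian coordinates]
Let $V\subseteq\C^n\times\C^s$ be an irreducible subvariety whose projection to $\C^n$ is generically finite onto its image. Suppose that $V$ has a Zariski dense set of points $(x,y)$ such that $x$ is special and each $y_l$ is abelian over some number field of degree at most $m$. Then there are a special subdomain $\iota(\upper^r)$ and $f_1,\dots,f_s\in\F_r$ such that $V$ is the Zariski closure of the set of points $(j(\iota(\tau)),f_1(\tau),\dots,f_s(\tau))$.
\end{cor}
\begin{proof}
The variety $V$ is defined over $\Qb$. By \cite{Pila}, the closure of its projection is a special subvariety $j(\iota(\upper^r))$, and we may assume $r\ge1$. The function field of this subvariety lies in $\F_r$. Extend this inclusion to an embedding of $\Qb(V)$ in an algebraic closure of $\F_r$. The minimal equation of $y_l$ over $\Qb(j(\tau_1),\dots,j(\tau_r))$ satisfies condition (2) of Theorem \ref{converse}. So it has a root in $\F_r$, and by normality $y_l\in\F_r$.
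\end{proof}

As a concrete case, we show that Weber's functions $j^{1/3}$ and $(j-1728)^{1/2}$ account for almost all abelian radicals of differences of singular moduli:

\begin{cor}
\label{weber}
Fix a prime $\ell$ and an integer $m$. Consider the pairs $(x_1,x_2)$ of distinct singular moduli such that an $\ell$-th root of $x_1-x_2$ is abelian over a number field of degree at most $m$. For all but finitely many such pairs, either $\ell=3$ and $0\in\{x_1,x_2\}$, or $\ell=2$ and $1728\in\{x_1,x_2\}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to $P=Y^\ell-X_1+X_2$. It remains to find the special subdomains of positive dimension on which $j(z_1)-j(z_2)$ is the $\ell$-th power of a nonzero holomorphic function.

On $\upper^2$ this difference has a simple zero along the diagonal. On a curve $z_2=gz_1$ we must have $N:=N(g)>1$, and up to $SL_2(\Z)^2$ we may take $gz_1=-1/(Nz_1)$. At the fixed point $\sqrt{-1/N}$ the derivative of $g$ is $-1$ and that of $j$ is nonzero, so the difference again has a simple zero. Finally, let one coordinate be constant, with $j$-value $x$. The zeros of $j-x$ have order $3$ if $x=0$, order $2$ if $x=1728$, and order $1$ otherwise. This leaves exactly the stated cases.
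\end{proof}

\begin{rem}[scope of the results]
The exceptions in Corollary \ref{weber} show that subdomains of intermediate dimension do occur in Theorem \ref{main}. Our results concern products of modular curves only. To treat general Shimura varieties in the same way, one would need in particular a substitute for Lemma \ref{one variable} on compact Shimura curves, where there are no Fourier expansions; we do not have one.
\end{rem}

\end{document}
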